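\documentclass{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}

\title{Independence numbers of Johnson-type graphs\\ with a negative forbidden scalar product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J_\pm(n,k,t)$ be the graph on the $\{-1,0,1\}$-vectors of length $n$ with $k$ nonzero entries, in which adjacency means scalar product $t$. We give an explicit formula for its independence number for every negative $t$ and all $n\ge 10^4k^4$. It was previously known for odd $t$ and $n$ exponential in $k$. For fixed odd $t$ we find the asymptotically exact range of the formula: it starts at $n\sim k^{3/2}\sqrt{2/(|t|+1)}$. The even case rests on a complete solution of the Frankl--Kupavskii problem on vectors without antipodal pairs.
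\end{abstract}

\section{Introduction}

We first fix the notation. The independence number of a graph $G$ is denoted by $\alpha(G)$. The vertices of $J_\pm(n,k,t)$ are the vectors in $\{-1,0,1\}^n$ having $k$ nonzero coordinates, and two of them are adjacent if their scalar product equals $t$. In the graph $K_\pm(n,k,t)$ the same vectors are adjacent if their scalar product is at most $t$. Thus $\alpha[K_\pm(n,k,t)]\le\alpha[J_\pm(n,k,t)]$.

As in~\cite{CK}, a coordinate $u$ is called a \emph{place}, and $u^+,u^-$ are its \emph{signplaces}. We write $P(v)$ and $N(v)$ for the sets of places where $v$ equals $1$ and $-1$. Their union is the \emph{support} of $v$. Put
\[
S(k,2r)=\sum_{i=0}^r\binom ki,\qquad S(k,2r+1)=\binom{k-1}{r}+\sum_{i=0}^r\binom ki .
\]
Finally, $V(n,a,l)$ is the set of vectors of length $n$ with $|P(v)|=a$ and $|N(v)|=l$. For $a>l\ge1$ let $g(n,a,l)$ be the largest size of a subset of $V(n,a,l)$ without \emph{antipodal pairs}, that is, pairs with scalar product $-2l$.

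\subsection{Known facts about negative scalar products}

Frankl and Kupavskii~\cite{FK3} proved that for $t<0$ and $n>n_0(k)$
\[
\alpha[K_\pm(n,k,t)]=
\begin{cases}
S(k,|t|-1)\binom nk&\text{if $t$ is odd},\\
S(k,|t|-2)\binom nk+g(n,k-l,l)&\text{if } t=-2l,
\end{cases}
\]
and that $\alpha[J_\pm(n,k,t)]=S(k,|t|-1)\binom nk+O(n^{k-1})$. For odd $t$ the error term was later removed.

\begin{theorem}[Cherkashin--Kiselev,~\cite{CK}]\label{CK}
If $t$ is negative and odd and $n>n_0(k)$, then $\alpha[J_\pm(n,k,t)]=S(k,|t|-1)\binom nk$. For $t=-1$ one may take $n_0=k2^{k+1}$.
\end{theorem}

The proofs of both exact results need $n$ to be exponential in $k$. Cherkashin and Kiselev asked whether $\alpha[J_\pm(n,k,t)]=\alpha[K_\pm(n,k,t)]$ for all negative $t$, and singled out the expected equality $\alpha[J_\pm(n,3,-2)]=2\binom n3+2$. The even case is still listed as open in~\cite{LS}.

\subsection{Known facts about antipodal pairs}

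Frankl and Kupavskii found $g(n,a,l)$ for $l=1$~\cite{FK1} and for $2a\le n\le 3a-l$~\cite{FK2}. In~\cite{FK4} they proved that
\begin{equation}\label{incr}
g(n+1,a,l)-g(n,a,l)=|V(n,a,l-1)|
\end{equation}
for $n\ge5a^2$ if $a>l+1$, and for $n\ge2a^3$ if $a=l+1$. This gives $g$ for large $n$ up to an unknown additive constant. They suggested that~\eqref{incr} holds for all $n\ge(a+l-1)(a+l)/l$.

Replacing $v$ with the flag $N(v)\subset[n]\setminus P(v)$ turns the question into the Erd\H os--Ko--Rado problem for flags of type $\{l,n-a\}$, studied by Metsch~\cite{Me} and Heering~\cite{He}.

\subsection{Results}

\begin{theorem}\label{main}
Let $-k<t<0$ and $n\ge 10^4k^4/(k-|t|)$. Then
\[
\alpha[J_\pm(n,k,t)]=\alpha[K_\pm(n,k,t)]=S(k,|t|-1)\binom nk+c(k,t).
\]
Here $c(k,t)=0$ for odd $t$, and
\[
c(k,-2l)=\binom{k-1}{l}\binom{m-1}{k-1}-\binom{k-1}{l-1}\binom mk,\qquad m=1+\left\lfloor\frac{(k-1)(k-l)}{l}\right\rfloor .
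\]
\end{theorem}

For $t=-k$ both graphs are perfect matchings, so all negative $t$ are covered. In particular $c(3,-2)=2$, as expected in~\cite{CK}.

The next theorem gives the true range of Theorem~\ref{CK} for fixed $t$.

\begin{theorem}\label{sharp}
Fix $t=-(2r+1)$ with $r\ge0$, fix $\varepsilon>0$, and let $k>k_0(t,\varepsilon)$. The equality
\[
\alpha[J_\pm(n,k,t)]=S(k,|t|-1)\binom nk
\]
holds for all $n\ge(1+\varepsilon)k^{3/2}/\sqrt{r+1}$ and fails for all $k\le n\le(1-\varepsilon)k^{3/2}/\sqrt{r+1}$. The same is true for $K_\pm(n,k,t)$.
\end{theorem}

The constant $c(k,t)$ comes from the following result. For $n<2a$ there are no antipodal pairs, so it determines $g$ completely.

\begin{theorem}\label{anti}
Let $a>l\ge1$, $k=a+l$, $n\ge2a$ and $m=\min\{n,\,1+\lfloor a(k-1)/l\rfloor\}$. Then
\[
g(n,a,l)=\binom{k-1}{l}\binom{m-1}{k-1}+\binom{k-1}{l-1}\left(\binom nk-\binom mk\right).
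\]
\end{theorem}

Hence~\eqref{incr} holds for $n\ge a(a+l-1)/l$, which includes the range suggested in~\cite{FK4}. It also follows that the largest of the examples in~\cite[Section~3]{Me} is always optimal.

\paragraph{Structure of the paper.}
Section~\ref{tools} collects the tools and Section~\ref{examples} gives the lower bounds. The upper bounds are proved in Section~\ref{proofs}. Section~\ref{open} says what remains open.

\section{Tools}\label{tools}

Throughout, $s=|t|<k$ and $r=\lfloor(s-1)/2\rfloor$. The vectors with $|N(v)|=j$ form the \emph{layer} $j$. A vector is \emph{low} if $|N(v)|<s/2$, that is, $|N(v)|\le r$, and \emph{high} if $|N(v)|>s/2$.

\subsection{Averaging}

Part (a) of the next lemma is Katona's averaging~\cite{Ka75}, as used in~\cite{CK}. Part (b) is also known, see~\cite{Zh}.

\begin{lemma}\label{aver}
Let $G$ be vertex-transitive and $\gamma=\alpha(G)/|V(G)|$.
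\begin{itemize}
\item[(a)] Every subgraph $H$ has $\alpha(H)\ge\gamma|V(H)|$.
\item[(b)] The neighbourhood $\Gamma(X)$ of an independent set $X$ has size at least $\frac{1-\gamma}{\gamma}|X|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y$ be the image of a maximum independent set under a random automorphism. For (a), consider $Y\cap V(H)$. For (b), the set $X\cup(Y\setminus\Gamma(X))$ is independent, so $|X|\le|Y\cap(X\cup\Gamma(X))|$. Now take expectations.
\end{proof}

\subsection{Compression of signs}

The compression at a place $u$ changes $-1$ to $1$ at $u$ in each vector of a family, unless the resulting vector is already present. Fix any order of the places, and let $I^\downarrow$ be obtained from $I$ by compressing at all of them in turn.

This operation is due to Kleitman~\cite{Kl}, and the following properties are standard. It acts on each support separately, preserves the number of vectors there, and does not increase their Hamming diameter. It preserves inclusions between families and does not decrease the number of low vectors. The family $I^\downarrow$ is \emph{down-closed}, that is, closed under changing $-1$ to $1$. Also, $u^-$ occurs in $I^\downarrow$ no more often than either of $u^+,u^-$ occurs in $I$, since only the compression at $u$ changes these counts.

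Compression may destroy independence in $J_\pm(n,k,t)$, but a part of it survives. Say that $v$ and $w$ \emph{clash} if their supports have exactly $s$ common places and all of these lie in $N(v)\cup N(w)$.

\begin{lemma}\label{clash}
If $I$ is independent in $J_\pm(n,k,-s)$, then no two vectors of $I^\downarrow$ clash.
\end{lemma}

\begin{proof}
Call a pair bad if the supports share exactly $s$ places and the vectors are opposite on all of them. There are no bad pairs in $I$. Suppose that $v,w$ is a bad pair after the compression at $u$. If $u$ is not a common place, their preimages form a bad pair. Otherwise, say, $v_u=-1$. Then $v$ was present with both signs at $u$, and one of the two versions forms a bad pair with the preimage of $w$. So $I^\downarrow$ has no bad pairs. In a down-closed family a clash yields a bad pair.
\end{proof}

\subsection{Shadows}

Katona's shadow theorem~\cite{Ka64} states the following for $1\le d\le\tau\le p$. If any two members of a family $\mathcal P$ of $p$-sets share at least $\tau$ elements, then at least $|\mathcal P|\binom{2p-\tau}{p-d}/\binom{2p-\tau}{p}$ sets of size $p-d$ lie in members of $\mathcal P$.

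\begin{lemma}\label{shadow}
Let $\mathcal N$ be a family of $j$-subsets of a $k$-set with $|N\cup N'|<s$ for all $N,N'\in\mathcal N$. Then at least $\frac ks|\mathcal N|$ subsets of size $s-j$ are disjoint from some member of $\mathcal N$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal N\ne\emptyset$, so $j<s$. Apply Katona's theorem to the complements with $d=k-s$ and $\tau=d+1$. The ratio equals $(k-j)/(s-j)\ge k/s$.
\end{proof}

\subsection{Spread families}

A nonempty family of sets is \emph{$R$-spread} if every set $Z$ lies in at most an $R^{-|Z|}$ fraction of its members.

\begin{theorem}[\cite{ALWZ,FKNP}]\label{spread}
There is an absolute constant $K$ with the following property. If $k\ge2$ and a family of sets of size at most $k$ is $(K\log k)$-spread, then a uniformly random subset of the ground set contains one of its members with probability greater than $1/2$.
\end{theorem}

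Applying this to a random set and its complement, we see that any two such families have disjoint members.

\section{Examples}\label{examples}

The first two examples are known~\cite{FK3,FK4,Me}.

\begin{example}\label{ex1}
The number $g(n,a,l)$ is at least the value stated in Theorem~\ref{anti}.
\end{example}

\begin{proof}
Take the vectors with support in $[m]$ and $v_1=1$, together with the vectors whose last nonzero entry equals $-1$ and lies outside $[m]$. Two vectors of the first kind share a $1$. Any other pair has entries $-1,0$ or $-1,-1$ at the last place of the union of the supports. So no pair is antipodal.
\end{proof}

\begin{example}\label{ex2}
The low vectors form an independent set in $K_\pm(n,k,t)$. If $t=-2l$, one may add any subset of $V(n,k-l,l)$ without antipodal pairs.
\end{example}

\begin{proof}
Use $\langle v,w\rangle\ge-|N(v)|-|N(w)|$.
\end{proof}

\begin{example}\label{ex3}
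For $t=-(2r+1)$ we have $\alpha[K_\pm(n,k,t)]\ge\binom{n-2}{k-2}\binom{k-2}{r+1}$.
\end{example}

\begin{proof}
Take the vectors of the layer $r+1$ with $v_1=v_2=1$. Their scalar products are at least $-2r$.
\end{proof}

For fixed $r$ and $k\to\infty$, the ratio of this bound to $S(k,2r)\binom nk$ is $(1+o(1))\frac{k^3}{(r+1)n^2}$, uniformly in $n\ge k$. This proves the negative part of Theorem~\ref{sharp}.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{anti}}

The induction needs a more general problem. Call $v,w\in V(n,a,l)$ \emph{$j$-opposite} if
\[
P(v)\cap P(w)=\emptyset,\qquad |N(v)\cap P(w)|\ge j,\qquad|N(w)\cap P(v)|\ge j .
\]
A family without such pairs is \emph{$j$-free}. The antipodal pairs are exactly the $l$-opposite ones. Let $\gamma(n,a,l)$ be the largest density of an $l$-free family in $V(n,a,l)$. By Lemma~\ref{aver}(a), it is non-increasing in $n$.

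For $x<y$, the $(x,y)$-shift swaps the entries $v_x<v_y$ in each vector of a family, unless the result is already present. For $j=l$ it was used in~\cite{FK1}. It preserves $j$-freeness for every $j$. Indeed, a new $j$-opposite pair would consist of a moved vector $v$ and an unmoved vector $w$ with $w_x>w_y$. They do not share a $1$, so one of them has the entries $(0,-1)$ at $(x,y)$. Then $x$ and $y$ contribute nothing to the last two intersections above, and moving $v$ back creates no common $1$. Thus the original family already had a $j$-opposite pair.

So it suffices to consider \emph{shifted} families $I$, which are fixed by all shifts. Split $I$ according to the last entry and delete this entry. We get
\[
I_+\subset V(n-1,a-1,l),\qquad I_0\subset V(n-1,a,l),\qquad I_-\subset V(n-1,a,l-1).
\]
The densities $\mu,\mu_+,\mu_0,\mu_-$ of the four families satisfy
\begin{equation}\label{split}
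n\mu=a\mu_++(n-a-l)\mu_0+l\mu_- .
\end{equation}

\begin{lemma}\label{links}
Let $I\subset V(n,a,l)$ be shifted and $j$-free, where $n\ge2a$, $a>j\ge1$ and $l\ge j$. Then $I_+$ is $(j-1)$-free. If $l=j$, then also
\begin{equation}\label{trade}
\mu_-\le1-\frac{1-\gamma'}{\gamma'}\mu_+,\qquad\text{where }\gamma'=\gamma(n-2,a-1,l-1).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $v,w\in I$ have $P(v)\cap P(w)=\{n\}$, and that $p=|N(v)\cap P(w)|$ and $p'=|N(w)\cap P(v)|$ satisfy $j-1\le p\le p'$. We produce a $j$-opposite pair by shifts.

If $p\ge j$, swap $w_n$ with $w_x$ for some $x\notin P(v)\cup P(w)$. Such an $x$ exists because $n\ge2a$. If $p=j-1<p'$, swap $w_n$ with $w_x$ for some $x\in N(v)\setminus P(w)$.

Let $p=p'=j-1$. If there is $y\in N(v)\cap N(w)$, swap $w_n$ with $w_y$, which increases both $p$ and $p'$. Otherwise there are $x\in N(v)$ and $y\in N(w)$ with $w_x=v_y=0$, and by symmetry $x<y$. Swapping $v_x$ with $v_y$ brings us to the previous situation. This proves the first claim.

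Now let $l=j$ and $x<n$. Take the vectors of $I$ with entries $(-1,1)$, respectively $(1,-1)$, at $(x,n)$, and delete these entries. We get $X,Y\subset V(n-2,a-1,l-1)$. The graph of $(l-1)$-opposite pairs has no edge between $X$ and $Y$, and $X\subset Y$ because $I$ is shifted. So $X$ is independent and $Y$ misses $\Gamma(X)$. Apply Lemma~\ref{aver}(b) and average over $x$.
\end{proof}

Put $T(a,j)=a+1+a(a-1)/j$ and $T(a,0)=\infty$. Note that $T(a,l)=1+a(k-1)/l$. We have
\begin{equation}\label{key}
T(a,j)\le T(a-1,j-1)+2 .
\end{equation}
Indeed, for $j\ge2$ this is equivalent to $(a-1)(2j-a)\le j(j-1)$, and the factors on the left are integers with sum $2j-1$.

\begin{lemma}\label{star}
Let $a>j\ge0$, $l\ge j$ and $\max\{2a,a+l\}\le n\le T(a,j)+l-j$. Then every $j$-free family $I\subset V(n,a,l)$ has density at most $a/n$.
\end{lemma}

\begin{proof}
For $j=0$, apply the Erd\H os--Ko--Rado theorem~\cite{EKR} to the sets $P(v)$. For $n=2a$, the graph of $j$-opposite pairs is regular of positive degree, so the density is at most $1/2$.

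Otherwise use induction on $n$, with $I$ shifted. It gives $\mu_0\le a/(n-1)$; if $n=a+l$, this term is absent from~\eqref{split}. By Lemma~\ref{links} and~\eqref{key}, it also gives $\mu_+\le(a-1)/(n-1)$. In view of~\eqref{split}, it remains to show that
\begin{equation}\label{need}
a\mu_++l\mu_-\le\frac{a(a-1)+la}{n-1}.
\end{equation}
If $l>j$, then $\mu_-\le a/(n-1)$ by induction, and~\eqref{need} follows. If $l=j$, then $\gamma'\le(a-1)/(n-2)$ by induction and~\eqref{key}. So~\eqref{trade} yields
\[
a\mu_++l\mu_-\le l+\left(a-l\,\frac{n-a-1}{a-1}\right)\mu_+ .
\]
The bracket is non-negative since $n\le T(a,l)$. Substituting the bound on $\mu_+$ gives~\eqref{need}.
\end{proof}

With $j=l$, this proves the upper bound of Theorem~\ref{anti} for $n\le T(a,l)$. We finish by proving, by induction on $l$, that
\begin{equation}\label{rec}
g(n,a,l)\le g(n-1,a,l)+|V(n-1,a,l-1)|\qquad\text{for }n>T(a,l).
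\end{equation}
It suffices to show that $\gamma'\le l/k$. Indeed, then~\eqref{trade} gives $a\mu_++l\mu_-\le l$, that is, $|I_+|+|I_-|\le|V(n-1,a,l-1)|$.

Put $a'=a-1$, $l'=l-1$ and $T'=T(a',l')$. Both $n-2$ and $T'$ are at least $T(a,l)-2=a'k/l$. If $n-2\le T'$, which is always the case for $l=1$, then Lemma~\ref{star} gives $\gamma'\le a'/(n-2)\le l/k$.

Otherwise put $x=\lfloor T'\rfloor+1\le n-2$. By monotonicity, Lemma~\ref{star} and~\eqref{rec} for $l'$,
\[
\gamma'\le\gamma(x,a',l')\le\phi(x):=\frac{l'}{x}+\frac{a'(x-a'-l')}{x(x-1)}=\frac{(a'+l')(x-b)}{x(x-1)},\qquad b=a'+\frac{l'}{a'+l'} .
\]
The function $\phi$ decreases on $[2b,\infty)$, and $2b<2a'+1\le T'$. Hence $\gamma'\le\phi(T')=a'/T'\le l/k$. Summing~\eqref{rec} and using Example~\ref{ex1} completes the proof.\qed

\subsection{An inequality for two families}

Let $\Sigma=\{\pm e_1,\dots,\pm e_q\}\subset\mathbb R^q$. Then $\Sigma^k$ consists of the vectors with one nonzero entry in each of $k$ \emph{blocks} of $q$ places. For $\A\subset\Sigma^k$ define the \emph{weight} $\|\A\|=|\A|/q^k$; subsets of $\Sigma^{k-1}$ are normalized by $q^{k-1}$. We write $\pi\A\subset\Sigma^{k-1}$ for the projection that deletes a given block. A pair $(\A,\B)$ \emph{avoids} a value, or an interval, if no product $\langle v,w\rangle$ with $v\in\A$, $w\in\B$ equals it, or lies in it.

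The idea of widening a forbidden interval during an induction is due to Frankl and R\"odl~\cite{FR}.

\begin{lemma}\label{cross}
Let $0<\lambda\le1$, $q\ge20/\sqrt\lambda$, $h\in\mathbb Z$ and $\A,\B\subset\Sigma^k$. Assume one of the following:
\begin{itemize}
\item[(i)] $(\A,\B)$ avoids $[h_1,h_2]$, where $h_1\le h_2$ are integers and $h=\max\{h_1,-h_2\}$;
\item[(ii)] any $v\in\A$ and $w\in\B$ are opposite in fewer than $h$ blocks.
\end{itemize}
Then $\|\A\|\,\|\B\|\le(1+\lambda)^{2k}\lambda^{1-h}$. In case (i), if $k\ge1$, then also $\|\pi\A\|\,\|\pi\B\|\le9(1+\lambda)^{2k}\lambda^{-h}$.
\end{lemma}

\begin{proof}
We may assume that both families are nonempty. If $k=0$, this forces $h\ge1$ and the bound holds. For $k\ge1$ use induction, and put $\Psi=(1+\lambda)^{2k-2}\lambda^{1-h}$.

For $1\le i\le2q$, let $a_i$ be the weight of the set of vectors in $\Sigma^{k-1}$ with at least $i$ extensions in $\A$. Define $b_i$ likewise for $\B$. These sequences are non-increasing, $\|\A\|=\frac1q\sum a_i$ and $\|\B\|=\frac1q\sum b_i$. In case (i) we claim that
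\begin{equation}\label{three}
a_ib_j\le\Psi\ \text{ if }\max\{i,j\}\ge3,\qquad a_ib_j\le\lambda\Psi\ \text{ if }i+j>2q,\qquad a_1b_1\le9\Psi/\lambda .
\end{equation}
Among any three symbols of $\Sigma$, one is orthogonal to a given symbol. This gives the first bound. Two subsets of $\Sigma$ of total size greater than $2q$ realize all the scalar products $-1,0,1$. So the corresponding pair avoids $[h_1-1,h_2+1]$, which gives the second bound.

For the third bound, choose one extension of every vector of $\pi\A$ and of $\pi\B$. Let $x_u$ and $y_u$ be the weights of the parts of $\pi\A$ and $\pi\B$ for which the chosen symbol is $\pm e_u$. For each $W\subset[q]$, induction gives $\sum_{u\in W}x_u\sum_{u'\notin W}y_{u'}\le\Psi$. Hence $x_uy_{u'}\le\Psi$ for $u\ne u'$, and a random $W$ shows that $\sum_{u\ne u'}x_uy_{u'}\le4\Psi$. Fixing both signs moves the interval by one, so $x_uy_u\le4\Psi/\lambda$. Therefore $\Delta=\sum x_uy_u$ satisfies
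\[
\Delta^2=\sum_u(x_uy_u)^2+\sum_{u\ne u'}(x_uy_{u'})(x_{u'}y_u)\le\frac{4\Psi}{\lambda}\Delta+4\Psi^2 .
\]
Thus $\Delta\le5\Psi/\lambda$. This proves~\eqref{three} and the claim on projections. In case (ii), induction directly gives the second bound of~\eqref{three} and $a_1b_1\le\Psi$, so~\eqref{three} holds as well.

Rescale the two sequences so that $\Psi=1$ and $a_1=b_1=z$, and put $\rho=\sqrt\lambda$. By the AM--GM inequality, it suffices to show that
\[
\sigma:=\sum_{i=1}^{2q}(a_i+b_{2q+1-i})\le2q(1+\lambda).
\]
Two numbers in $[0,z]$ with product at most $\lambda$ have sum at most $z+\lambda/z$. If $z\le1$, we apply this with $1$ in place of $z$ and are done. Otherwise $1<z\le3/\rho$, and $a_i,b_i\le1/z$ for $i\ge3$. Hence
\[
\sigma\le4\Bigl(z+\frac\lambda z\Bigr)+(2q-4)\cdot
\begin{cases}1/z+\lambda z,&1\le z\le1/\rho,\\ 2/z,&1/\rho\le z\le3/\rho.\end{cases}
\]
This bound is convex on each interval, so we check the endpoints. At $z=1$ it equals $2q(1+\lambda)$. At $z=1/\rho$ it equals $4q\rho+4(1-\rho^2)^2/\rho$, which is at most $2q(1+\rho^2)$ since $q\rho\ge2(1+\rho)^2$. At $z=3/\rho$ it is at most $12/\rho+4q/3<2q$.
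\end{proof}

\subsection{Proof of Theorem~\ref{main}}

For an independent set $I$, let $G$ be the set of high vectors in $I^\downarrow$, and let $M$ be the set of low vectors missing from $I^\downarrow$. Put $d=k-s$.

\begin{proposition}\label{gain}
Let $q\ge7000k^3/d$, and let $I\subset\Sigma^k$ be independent in $J_\pm(qk,k,-s)$. Then $|G|\le|M|$, where $M$ is taken inside $\Sigma^k$.
\end{proposition}

The theorem follows from this. Let $I$ be independent in $J_\pm(n,k,-s)$, and choose $k$ random disjoint blocks of size $q=\lfloor n/k\rfloor$ in $[n]$. All supports are equally likely to occur in the resulting copy of $\Sigma^k$, and compression acts on each support separately. By averaging, $|G|\le|M|$ in the whole graph.

For odd $s$, this says that $|I|$ is at most the number of low vectors. For $s=2l$ we must add the layer $l$ of $I^\downarrow$. Antipodal vectors clash, so by Lemma~\ref{clash} this layer has at most $g(n,k-l,l)$ members. In both cases the bound matches Example~\ref{ex2}, and Theorem~\ref{anti} turns it into the stated formula.

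\begin{proof}[Proof of Proposition~\ref{gain}]
Suppose that $|G|>|M|$. Put $L=\binom kr$ and $\lambda=(r+1)/(k-r)\in[1/k,1]$. The binomial distribution with probabilities $\binom ki\lambda^i/(1+\lambda)^k$ has a mode at $r$ and variance less than $r+1$. By Chebyshev's inequality, the mode has probability at least $1/(7\sqrt{r+1})$. Since $s\le2r+2$, we get
\begin{equation}\label{Phi}
(1+\lambda)^{2k}\lambda^{1-s}\le49(r+1)L^2/\lambda\le49kL^2 .
\end{equation}

\medskip\noindent\emph{Step 1: $M$ is small.}
A \emph{line} in block $c$ consists of the $2q$ vectors with a given part outside this block. As long as the remaining vectors of $I$ on some line use exactly one place of its block, delete them. Let $I_c$ be the set deleted along lines in block $c$, and let $I_*$ be what remains. Each line in block $c$ contains at most two vectors of $I_c$. By Lemma~\ref{cross} and~\eqref{Phi},
\[
\|I_c\|\le\frac2q\|\pi I_c\|\le\frac{42kL}{q}.
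\]

Suppose that $v,w\in I_*$ have the same support and differ in at least $s$ blocks. Keep $s$ of these blocks, and in each other block in turn move $v$ within $I_*$ to a different place. The result has scalar product $-s$ with $w$, which is impossible. So $I_*$, and hence $I_*^\downarrow$, has diameter less than $s$ on each support. By down-closedness, $|N(v)\cup N(w)|<s$ for $v,w\in I_*^\downarrow$ on the same support.

Let $G'\subset G$ and $M'\supset M$ be the high and the missing low vectors of $I_*^\downarrow$. Lemma~\ref{shadow}, applied to each support and each high layer, gives $|G'|\le\frac sk|M'|$. Also $|G\setminus G'|+|M'\setminus M|\le|I\setminus I_*|$. Together with $|G|>|M|$ this yields $\frac dk|M|\le|M'|-|G'|\le|I\setminus I_*|$, so
\begin{equation}\label{Msmall}
\|M\|\le\frac{42k^3L}{dq}\le\frac L6 .
\end{equation}

\medskip\noindent\emph{Step 2: the core of $G$.}
A \emph{half-line} consists of the $q$ vectors of a line that have a given sign in its block. It is \emph{admissible} if their common part has more than $s/2$ negative entries. As long as an admissible half-line contains exactly one remaining vector of $G$, delete this vector. Let $G_c$ be the set deleted along block $c$, and let $G_*$ be what remains. A vector of $G_*$ can be moved within $G_*$ along any admissible half-line through it, in particular in any block where its entry is positive.

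Let $v,w\in G_*$ lie on the same support and in the same layer $j$, possibly with $v=w$. Suppose that $N(v)\cup N(w)$ contains an $s$-set $T$. If $j-1>s/2$, all half-lines through $v$ are admissible. Otherwise $j\le s$, and we choose $T\supset N(v)\cap N(w)$. In either case, in every block that misses $T$ we can move one of $v,w$. This produces a clash, contrary to Lemma~\ref{clash}. So $|N(v)\cup N(w)|<s$.

Similarly, take a vector on the support of $v$ whose negative entries form an $(s-j)$-set disjoint from $N(v)$. It lies in $M$, since moving $v$ in the other $d$ blocks produces a clash with it. By Lemma~\ref{shadow},
\begin{equation}\label{core}
|G_*|\le\frac sk|M| .
\end{equation}

\medskip\noindent\emph{Step 3: the rest of $G$.}
Fix $c$ with $G_c\ne\emptyset$, and put $\A=\pi G_c\subset\Sigma^{k-1}$. All vectors of $\A$ are high, and $|G_c|\le2|\A|$. Let $\mathcal N$ be the set of vectors in the layer $r$ of $\Sigma^{k-1}$ that clash with a member of $\A$. Each of them has at least $q-1$ positive extensions that clash with a member of $G$. Hence $(q-1)|\mathcal N|\le|M|$.

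Call $v$ and $w$ \emph{related} if at least $s$ of their common places lie in $N(v)\cup N(w)$. Let $\mathcal N^*$ be the set of vectors in the layer $r$ of $\Sigma^{k-1}$ that are related to a member of $\A$. We claim that $|\mathcal N^*|\le(\frac q{q-1})^{k-1}|\mathcal N|$.

Start with $\mathcal N$, and for each block in turn complete all half-lines in this block that already have $q-1$ vectors in the set. Each round multiplies the size by at most $q/(q-1)$. Let $w\in\mathcal N^*$ be related to $v\in\A$ through an $s$-set $T$. By induction on $i$, after $i$ rounds the set contains every vector that has the signs of $w$, uses $T$, and has no other common place with $v$ in the blocks after the $i$-th. So it finally contains $w$, and the claim follows.

Since $\binom{k-1}r\ge L/2$ and $(\frac q{q-1})^k\le\frac32$, the density $\nu$ of $\mathcal N^*$ in its layer satisfies
\[
\nu\le3\|M\|/L\le1/2
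\]
by~\eqref{Msmall}. The group generated by permutations of blocks and of places inside blocks is transitive on each layer. So the related pairs form a biregular graph between a high layer $j$ and the layer $r$. This graph has edges, because $\min\{j+r,k-1\}\ge s$. Hence the density $\mu_j$ of $\A$ in the layer $j$ is at most $\nu$. In particular $\nu>0$.

Take $R=\lfloor1/(2\nu)\rfloor\ge1/(4\nu)$ independent random images of $\A$ under this group. Their union has expected density $1-(1-\mu_j)^R\ge\frac34R\mu_j$ in the layer $j$. So for some choice its weight is at least $\frac34R\|\A\|$. At least half of the layer $r$ is related to no member of the union, and unrelated vectors are opposite in fewer than $s$ blocks. By Lemma~\ref{cross}(ii) and~\eqref{Phi},
\[
\frac{3\|\A\|}{16\nu}\cdot\frac L4\le49kL^2,\qquad\text{so}\qquad\|\A\|\le3136k\|M\| .
\]
Therefore $\sum_c\|G_c\|\le6272k^2\|M\|/q\le\frac dk\|M\|$. Adding~\eqref{core}, we get $|G|\le|M|$, a contradiction.
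\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}

Now $s=2r+1$ is fixed. Put $q=\lfloor(1+\varepsilon)\sqrt{k/(r+1)}\rfloor$, so that $k/q^2\to\kappa$ with $0<\kappa<r+1$. By Lemma~\ref{aver}(a) and Example~\ref{ex2}, it suffices to show that for large $k$ every independent set $I\subset\Sigma^k$ has $\|I\|\le S(k,2r)$.

All families below depend on $k\to\infty$, and we pass to subsequences freely. ``Almost all'' means all but an $o(1)$ fraction. For a signplace $x$, the \emph{link} $\A(x)\subset\Sigma^{k-1}$ consists of the vectors of $\A$ that contain $x$, with the block of $x$ deleted. A family is \emph{flat} if each signplace lies in an $o(1)$ fraction of it, uniformly. It is \emph{tame} if each support carries $k^{O(1)}$ of its vectors.

For fixed $h\ge0$, Lemma~\ref{cross} with $\lambda=400/q^2$ shows that a pair avoiding $h$ or $-h$ satisfies
\begin{equation}\label{rough}
\|\A\|\,\|\B\|\le(e^{800\kappa}+o(1))(q^2/400)^{h-1}=O(k^{h-1}).
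\end{equation}
Call a pair \emph{$h$-large} if it avoids $-h$ and $\|\A\|\,\|\B\|=\Omega(k^{h-1})$. If both families of such a pair are tame, then both have weight at least $k^{-O(1)}$.

\subsubsection*{The constant for flat pairs}

\begin{lemma}\label{heavy}
Let $(\A,\B)$ be $h$-large, and let a signplace $x$ lie in an $\Omega(1)$ fraction of $\A$. Then almost all vectors of $\B$ contain $x$ or $-x$. If $h\ge1$, almost all contain $x$.
\end{lemma}

\begin{proof}
We have $\|\A(x)\|=\Omega(q\|\A\|)$. Let $x'\ne x$ be in the same block, with $x'\ne-x$ if $h=0$. By~\eqref{rough}, $\|\A(x)\|\,\|\B(x')\|=O(k^{h-1})$. So $x'$ lies in an $O(q^{-2})$ fraction of $\B$. Now sum over $x'$.
\end{proof}

\begin{lemma}\label{flat}
Let $\B$ be flat and tame with $\|\B\|\ge k^{-O(1)}$, and fix $\delta>0$. Let $X$ be the set of signplaces $x$ such that $\|\B(x)\|\ge\|\B\|/2$ and some signplace $\varphi(x)$ lies in at least a $\delta$ fraction of $\B(x)$. Then $|X|=o(qk)$.
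\end{lemma}

\begin{proof}
For some constant $C$, any set of supports of density $\rho$ carries at most a $k^C\rho$ fraction of $\B$. Let $\xi(w)$ count the $x\in X$ such that $w$ contains both $x$ and $\varphi(x)$. Its mean on $\B$ is at least $\delta|X|/(2q)$, and $\xi\le k$. So it suffices to show, for each fixed $\beta>0$, that $\xi(w)<\beta k$ for almost all $w\in\B$.

Fix an integer $p>2C$ and put $\gamma=\beta/(10p)$. At most $2/\gamma$ signplaces have $\gamma qk$ or more preimages under $\varphi$. By flatness, almost all $w\in\B$ contain none of them. For any other signplace, a uniformly random support contains more than $2\gamma k$ places of its preimages with probability $e^{-\Omega(k)}$, by Chernoff's bound. Hence for almost all $w\in\B$, every signplace of $w$ has at most $2\gamma k$ preimages in $w$.

If such a $w$ has $\xi(w)\ge\beta k$, a greedy choice gives at least $(\beta k/2)^p$ sequences $x_1,\varphi(x_1),\dots,x_p,\varphi(x_p)$ of $2p$ distinct signplaces of $w$. On average, a random support contains the places of at most $(2qk)^pq^{-2p}$ such sequences. By Markov's inequality, the supports of these $w$ have density at most $(4/(\beta q))^p=o(k^{-C})$.
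\end{proof}

For an $h$-large pair with $h\ge1$, put
\[
y_x=\|\A(x)\|/\|\A\|,\qquad z_x=\|\B(-x)\|/\|\B\| .
\]
Thus $x$ lies in a $y_x/q$ fraction of $\A$, and $\sum y_x=\sum z_x=qk$. The pair $(\A(x),\B(-x))$ avoids $-(h-1)$, so~\eqref{rough} gives $y_xz_x=O(1/k)$ uniformly in $x$.

Let $W$ be any set of signplaces such that $y_x\ge z_x$ on $W$ and $y_x\le z_x$ outside $W$. Let $\omega(v)$ be the number of signplaces of $v$ outside $W$, and let $\omega'(w)$ be the number of signplaces of $-w$ in $W$. Expectations refer to independent uniformly random $v\in\A$ and $w\in\B$.

\begin{lemma}\label{entropy}
Let $\beta\ge0$ be fixed. Suppose that $y_xz_x\le(\beta+o(1))/k$ for all but $o(qk)$ of the $x$ with $\max\{y_x,z_x\}\ge1/2$. Then $\E\omega,\E\omega'\le\beta+o(1)$.
\end{lemma}

\begin{proof}
Put $\psi(y)=y\log y-y+1\ge0$. Subadditivity of entropy over the blocks gives
\[
-O(1)\le\log(\|\A\|\,\|\B\|)\le-\frac1q\sum_x(y_x\log y_x+z_x\log z_x)=\frac1q\sum_x\bigl(1-\psi(y_x)-\psi(z_x)\bigr).
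\]
Fix $0<\delta<1/2$, and let $Z=\{x:\max\{y_x,z_x\}<1-\delta\}$. Outside $Z$, the smaller of $y_x,z_x$ is $O(1/k)$, so the summand is at most $O(\log k/k)$. On $Z$ the smaller one is $O(k^{-1/2})$, so the summand is at most $o(1)-\psi(1-\delta)$. Hence $|Z|=O(q\log k)$.

Now $\E\omega=\frac1q\sum_{x\notin W}y_x$. The set $Z$ and the exceptional $x$ contribute $o(1)$. The other terms have $z_x\ge1-\delta$, so there are at most $qk/(1-\delta)$ of them. Thus $\E\omega\le\beta/(1-\delta)^2+o(1)$, and $\delta$ is arbitrary. The same argument applies to $\omega'$.
\end{proof}

Define $c_0=0$, $c_1=1$ and $c_h=c_{h-1}/\lfloor h/2\rfloor$ for $h\ge2$. Note that $c_s=1/r!^2$ and $c_{s-1}=rc_s$.

\begin{proposition}\label{const}
Fix $h\ge0$. Let $(\A,\B)$ avoid $-h$, with both families tame and at least one of them flat. Then $\|\A\|\,\|\B\|\le(c_h+o(1))k^{h-1}$. If $h\ge1$ and the pair is $h$-large, then also
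\begin{equation}\label{mean}
\E\omega,\ \E\omega'\le\frac{c_{h-1}k^{h-1}}{\|\A\|\,\|\B\|}+o(1).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the pair is $h$-large. Then both families are flat, by Lemma~\ref{heavy}. We use induction on $h$.

For $h=0$ we derive a contradiction by a step familiar from spread approximations~\cite{KZ}. The supports of $\B$ have density at least $k^{-O(1)}$. Take a maximal set $Y$ of places that lies in at least a $q^{-|Y|/2}$ fraction of them. Only $q^{k-|Y|}$ supports contain $Y$, so $|Y|=O(1)$. By maximality, the supports of $\B$ containing $Y$, with $Y$ removed, form a $\sqrt q$-spread family.

Since $\A$ is flat, its supports that miss $Y$ also have density at least $k^{-O(1)}$. In the same way they yield a bounded set $X$ and a $\sqrt q$-spread family. Discard from the first spread family the members that meet $X$; it remains $\sqrt q/2$-spread. By Theorem~\ref{spread}, some $v\in\A$ and $w\in\B$ have disjoint supports. Then $\langle v,w\rangle=0$, a contradiction.

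Let $h\ge1$. Apply Lemma~\ref{flat} to both families, with $\delta\to0$ sufficiently slowly. For all but $o(qk)$ of the $x$ with $\max\{y_x,z_x\}\ge1/2$, one of the tame families $\A(x),\B(-x)$ is flat, uniformly in $x$. The induction hypothesis, applied to the worst such $x$, gives $\|\A(x)\|\,\|\B(-x)\|\le(c_{h-1}+o(1))k^{h-2}$. So Lemma~\ref{entropy} gives~\eqref{mean}.

Next, count the pairs in $\Sigma^k\times\Sigma^k$ by the value of $\omega+\omega'$, and divide by $q^{2k}$. A block with $\tau q$ signplaces in $W$ contributes the factor $(\tau+(2-\tau)\zeta)(2-\tau+\tau\zeta)$ to the generating polynomial in $\zeta$. Coefficientwise this is at most $1+4\zeta+\zeta^2$.

If $h=1$, then~\eqref{mean} shows that almost all pairs in $\A\times\B$ have $\omega+\omega'=0$. Hence $\|\A\|\,\|\B\|\le1+o(1)$. If $h\ge2$, the normalized number of pairs with $\omega+\omega'\le h-2$ is $O(k^{h-2})$. Therefore
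\[
\Pr(\omega<\lfloor h/2\rfloor)\,\Pr(\omega'<\lfloor h/2\rfloor)=o(1).
\]
So one of the expectations in~\eqref{mean} is at least $\lfloor h/2\rfloor-o(1)$, which gives the claimed bound.
\end{proof}

\subsubsection*{Stability}

Suppose that $\|I\|>S(k,2r)$ for infinitely many $k$. Then $\|I\|^2\ge(c_s-o(1))k^{s-1}$, so $(I,I)$ is $s$-large. If $I$ is not flat, then by Lemma~\ref{heavy} some signplace lies in almost all of its vectors, and we pass to its link. After $i$ such steps we have a family $I'$ that avoids $-(s+i)$ and has $\|I'\|=(1-o(1))q^i\|I\|$. By~\eqref{rough}, $400^i$ is bounded, so the process stops at a flat family $I'$.

For the pair $(I',I')$ we have $z_x=y_{-x}$, so we may take $W$ with one signplace of each place. Lemma~\ref{entropy} gives $\E\omega=O(1)$. Hence for any fixed $0<\delta<1$, the function $\omega$ is bounded on a subfamily $I''$ with $\|I''\|\ge(1-\delta)\|I'\|$. This subfamily is tame and flat. By Proposition~\ref{const},
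\[
(1-\delta)^2c_s\kappa^{-i}\le c_{s+i}\le c_s(r+1)^{-i}.
\]
Since $\kappa<r+1$ and $\delta$ is arbitrary, $i=0$. Thus $I''\subset I$.

Now choose $W$ in the same way for the pair $(I'',I'')$, and change the signs of places so that $W$ consists of the positive signplaces. Then~\eqref{mean} says that the mean of $|N(v)|$ on $I''$ is at most $r/(1-\delta)^2+o(1)$. The layers below $r$ have total weight $o(k^r)$. Hence a $1-O(\delta)$ fraction of $I$ lies in the layer $r$. Compression does not decrease the number of low vectors, so the fraction $\eta$ of the layer $r$ that is missing from $I^\downarrow$ is $O(\delta)$. Fix $\delta$ so small that
\[
\eta\le\eta_0:=2^{-r-2}\theta_0^2,\qquad\text{where }\theta_0=4^{-r-1}.
\]

\subsubsection*{The exact bound}

Define $G$ and $M$ as in Proposition~\ref{gain}. Then $\|M\|\ge\eta\binom kr$. We will show that $\|G\|=O(\eta k^{r-1/2})$. This gives $|G|\le|M|$, contradicting $\|I\|>S(k,2r)$.

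Below, every set of places has at most one place in each block, and $(F,N)$ is the vector with support $F$ and negative set $N$. Let $f(F)$ be the fraction of $r$-sets $Q\subset F$ with $(F,Q)\notin I^\downarrow$. For a uniformly random support $F$ we have $\E f=\eta$. Define numbers $f_U$ by $\E[f\mid F\supset X]=\sum_{U\subset X}f_U$ for all $X$. They are the values of the Efron--Stein components of $f$~\cite{ES}, and orthogonality gives $\sum_Uq^{-|U|}f_U^2=\E f^2\le\eta$. Let $\U$ be the family of sets $U$ with $1\le|U|\le r+1$ and $|f_U|>\eta_0$. Then
\begin{equation}\label{light}
\sum_{U\in\U}q^{-|U|}=O(\eta).
\end{equation}
Call an $(r+1)$-set \emph{free} if it contains no member of $\U$. We split the vectors $(F,N)\in G$ into three classes.

\medskip\noindent\emph{Class 1: $N$ contains a free set $X$.}
Then $(F,X)\in I^\downarrow$. Fix $X$ and define $\theta\ge0$ by $\theta^2=\min\{\theta_0^2,2q^{r+1}\eta\}$, so that $\E[f\mid F\supset X]\le\theta^2/2$.

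For an $r$-set $Q$ in the blocks missed by $X$, let $\eta_Q$ be the fraction of supports $F\supset X\cup Q$ with $(F,Q)\notin I^\downarrow$. A random $r$-subset of a support misses $X$ with probability at least $1/2$, so the mean of $\eta_Q$ is at most $\theta^2$. Call $Q$ \emph{good} if $\eta_Q\le\theta$. At most a $\theta$ fraction of the sets $Q$ are not good.

For $r=0$ the empty set is good. For $r\ge1$, consider the supports $F\supset X$ that contain no good set. Their projections to $r$ of the remaining $k-r-1$ blocks have average density at most $\theta$. Shearer's inequality~\cite{CGFS} bounds the density of a set by the geometric mean of these projection densities, raised to the power $(k-r-1)/r$. So the vectors on such supports have weight at most $2^k\theta^{(k-r-1)/r}$.

Now fix a good $Q$, and let $\mathcal S$ be the set of supports $F\supset X\cup Q$ with $(F,X)\in I^\downarrow$. Take $p=\lfloor q/2\rfloor$ independent random supports $F_1,\dots,F_p\supset X\cup Q$. In each block that misses $X\cup Q$, choose at random $q'=q-p$ places used by no $F_i$. In each other block fix $q'$ places, including the one from $X\cup Q$. Let $Y$ be the set of all chosen places. By symmetry, each member of $\mathcal S$ lies in $Y$ with probability $(q'/q)^{k-s}$.

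If some $F\in\mathcal S$ lies in $Y$, then $(F,X)$ clashes with every $(F_i,Q)$, so none of these is in $I^\downarrow$. This happens with probability at most $\theta^p$. Moreover, Lemma~\ref{cross} with $q'$ in place of $q$ and $\lambda=400/q'^2$ shows that $Y$ always contains the supports of only $O(k^r)q'^k$ vectors of $I$. The same is then true for $I^\downarrow$. Taking expectations, we see that the vectors of $I^\downarrow$ with support in $\mathcal S$ have weight $O(k^r\theta^p)$.

There are $k^{O(1)}$ choices of $X$ and $Q$, and $\theta\le4^{-r-1}$. So Class 1 has weight at most $\theta^2k^{O(1)}e^{-\Omega(\sqrt k)}=O(\eta/k)$.

\medskip\noindent\emph{Class 2: $N$ contains a place $u$ with $\{u\}\in\U$.}
The pair $(I(u^+),I(u^-))$ avoids $-2r$. By~\eqref{rough},
\[
\|I^\downarrow(u^-)\|\le\min\{\|I(u^+)\|,\|I(u^-)\|\}=O(k^{r-1/2}).
\]
By~\eqref{light}, this class has weight $O(\eta k^{r-1/2})$.

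\medskip\noindent\emph{Class 3: the remaining vectors.}
This class is empty for $r=0$. Take a maximal collection $U_1,\dots,U_j$ of disjoint members of $\U$ inside $N$, and let $R$ be the rest of $N$. Since $N$ contains no free set, $j\ge1$ and $|R|\le r$. The vectors with a given $N$ have weight at most $q^{-|N|}$, and $\sum_{|R|<r}q^{-|R|}=O(k^{r-1})$. So by~\eqref{light} the case $|R|<r$ contributes
\[
(e^{O(\eta)}-1)\,O(k^{r-1})=O(\eta k^{r-1}).
\]

If $|R|=r$, pick $u\in U_1$. The set $R\cup\{u\}$ contains some $U'\in\U$. By maximality $u\in U'$, and $U'$ meets $R$ because $\{u\}\notin\U$. Thus $N$ is a disjoint union of $U_1\cup U'$, further members of $\U$, and fewer than $r$ other places. Since $|U_1\cup U'|=|U_1|+|U'|-1$, this case contributes
\[
q\cdot O(\eta^2)\cdot e^{O(\eta)}\cdot O(k^{r-1})=O(\eta k^{r-1/2}).
\]

Altogether $\|G\|=O(\eta k^{r-1/2})$, and Theorem~\ref{sharp} is proved.\qed

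\section{Open questions}\label{open}

\paragraph{The range for even $t$.}
We do not know the optimal range in Theorem~\ref{main} for even $t$. For fixed $t=-2l$, does the equality
\[
\alpha[J_\pm(n,k,t)]=S(k,2l-2)\binom nk+g(n,k-l,l)
\]
hold from $n\sim k^{3/2}/\sqrt{l+1}$ on? Just below this value, the vectors of the layer $l+1$ with $v_1=v_2=v_3=1$ form a larger independent set.

\paragraph{Growing $t$.}
The proof of Theorem~\ref{sharp} needs $t$ to be fixed. Is there an absolute constant $C$ such that Example~\ref{ex2} is optimal for all negative $t$ and all $n\ge Ck^{3/2}/\sqrt{|t|}$?

\end{document}
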